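\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lmm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Q}[Th]{Question}
\newtheorem{Rq}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator*{\avg}{avg}

\title{\textsc{The inverse problem for quantitative measure couplings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a finitely generated group of exponential growth which is amenable or, more generally, coarsely embeds in a Hilbert space. We construct amenable groups whose measure subgroup couplings to $H$ have a prescribed threshold of integrability. In particular, every $p\in(0,1)$ is the critical exponent for $L^p$ couplings of bounded multiplicity from some amenable group to $H$. This solves, for all these groups, the inverse problem that Escalier solved for lamplighter groups. The isoperimetric profile cannot detect the threshold in this generality, and the proof does not use it.
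\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By the theorem of Ornstein and Weiss \cite{OW}, measure equivalence does not distinguish between infinite amenable groups. Their geometry reappears when the cocycles of a coupling are required to be integrable. Delabie, Koivisto, Le Ma\^itre and Tessera \cite{DKLMT} developed this into a way of comparing two groups: one looks for the best integrability that a coupling between them can have. This article is about the values that this best integrability takes when the target group is fixed.

\subsection{Quantitative measure couplings}

Let $G$ and $H$ be finitely generated groups. We write $|\cdot|$ for word lengths and $d$ for the associated left-invariant distances. A \textbf{measure subgroup coupling} from $G$ to $H$ is a standard measure space $\Omega$ with commuting, free, measure-preserving actions of $G$ and $H$. Both actions must have Borel fundamental domains, and one fixes a fundamental domain $X_H$ for $H$, which must have finite measure. The cocycle $\alpha\colon G\times X_H\to H$ is defined by the condition $\alpha(g,x)*g*x\in X_H$. The coupling is \textbf{at most $M$-to-one} if the fibres of the maps $g\mapsto\alpha(g,x)$ have at most $M$ elements. It has \textbf{bounded multiplicity} if this holds for some $M$.

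A \textbf{gauge} is an unbounded non-decreasing function $\varphi\colon[0,\infty)\to[0,\infty)$ such that $\varphi(0)=0$ and $\varphi(x)/x$ is non-increasing. Gauges are subadditive and satisfy $\varphi(cx)\le c\varphi(x)$ for $c\geq1$. A coupling is \textbf{$\varphi$-integrable} if $x\mapsto\varphi(|\alpha(g,x)|)$ is integrable on $X_H$ for each $g\in G$.

The main known obstruction involves the isoperimetric profile $I_G(n)=\sup_{|F|\le n}|F|/|\partial F|$. If there is a $\varphi$-integrable coupling of bounded multiplicity from $G$ to $H$, then \cite[Theorem 4.4]{DKLMT}
\begin{equation}\label{eq:profile}
\varphi\circ I_H\preccurlyeq I_G,
\end{equation}
where $f\preccurlyeq g$ means that $f(x)=O(g(Cx))$ for some $C>0$.

\subsection{Background on the inverse problem}

The following question was raised by Escalier \cite{Esc22}.

\begin{Q}[Inverse problem]\label{Q}
Fix a group $H$ and a gauge $\varphi$. Is there a group $G$ for which $\varphi$ is the optimal integrability of a measure subgroup coupling from $G$ to $H$?
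\end{Q}

The word ``optimal'' has to allow some margin. Correia observed that if $\varphi$ is sublinear, then every $\varphi$-integrable coupling is also $\psi$-integrable for some $\psi$ which is not $O(\varphi)$ \cite{Cor}. One therefore asks, for instance, that $\varphi^{1-\varepsilon}$ be attained and that $\varphi^{1+\varepsilon}$ be not, for all $\varepsilon>0$.

Escalier solved the problem for lamplighter groups $H=(\bZ/m\bZ)\wr\bZ$ \cite{Esc22}, and for $H=\bZ$ and gauges of at most logarithmic growth \cite{Esc24}. She takes for $G$ a diagonal product of Brieussel and Zheng \cite{BZ} with profile $\varphi\circ I_H$. The coupling comes from explicit F\o lner tilings of both groups, and its optimality from \eqref{eq:profile}. Sharp thresholds have since been found within other explicit families, such as nilpotent groups \cite{DLT} and lamplighter-like groups \cite{CD}.

Neither half of this method extends to a general amenable group $H$. No explicit tiling is available, and \eqref{eq:profile} can be far from the truth.

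\begin{Prop}\label{Prop:gap}
There are amenable groups $G$ and $H$ of exponential growth, both with isoperimetric profile $\log\circ\log$, with the following property. If $\psi$ is a gauge and there is a $\psi$-integrable coupling of bounded multiplicity from $G$ to $H$, then $\psi=O(\log)$.
\end{Prop}

For these groups \eqref{eq:profile} excludes no gauge at all.

\subsection{Main result}

For an infinite group $H$, let $r_H(N)$ be the smallest radius of a ball of $H$ with at least $N$ elements. We consider the gauges such that
\begin{equation}\label{eq:D}
\sum_{i\ge0}2^{-i}\,\varphi\big(r_H(2^{2^i})\big)<\infty. \tag{D}
\end{equation}
When $H$ has exponential growth, \eqref{eq:D} says that $\int_1^\infty\varphi(x)x^{-2}\,dx<\infty$. It then holds for every gauge which is $O(x/\log^2x)$.

\begin{Th}\label{Th:main}
Let $H$ be an infinite finitely generated group which coarsely embeds in a Hilbert space. Let $\varphi$ be a gauge satisfying \eqref{eq:D}, and let $(\psi_i)_{i\geq1}$ be gauges such that $\varphi=o(\psi_i)$ for each $i$. There exists a finitely generated amenable group $G$ such that
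\begin{itemize}
\item there is an at most $1$-to-one $\varphi$-integrable measure subgroup coupling from $G$ to $H$;
\item for every $i$, there is no $\psi_i$-integrable measure subgroup coupling of bounded multiplicity from $G$ to $H$.
\end{itemize}
\end{Th}

All amenable groups and all hyperbolic groups coarsely embed in a Hilbert space (see \cite{NY}), and so do all linear groups \cite{GHW}. The gauge $\varphi$ is attained without loss, and the ratios $\psi_i/\varphi$ may tend to infinity as slowly as one wishes.

\begin{Cor}\label{Cor:main}
Let $H$ be a finitely generated group of exponential growth which coarsely embeds in a Hilbert space.
\begin{enumerate}
\item For every gauge $\rho$ there is an amenable group $G$ with an at most $1$-to-one coupling to $H$ which is $\rho^{1-\varepsilon}$-integrable for all $\varepsilon\in(0,1)$, and with no $\rho$-integrable coupling of bounded multiplicity to $H$.
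\item For every $p\in(0,1)$, each of the intervals $(0,p)$ and $(0,p]$ is, for some amenable group $G$, the set of all $q>0$ such that $G$ has an $L^q$ coupling of bounded multiplicity to $H$.
\end{enumerate}
\end{Cor}

Some assumption on the growth of $H$ is needed; see Remark~\ref{Rq:growth}. In two respects Theorem~\ref{Th:main} gives less than \cite{Esc22} does for lamplighters. It does not prescribe the profile of $G$, and it does not decide gauges $\psi$ for which $\psi/\varphi$ is unbounded without tending to infinity.

\paragraph{Structure of the paper and strategy of the proof}
Section~\ref{Sec:diag} introduces the diagonal products that we use, and Section~\ref{Sec:couplings} contains the tools on couplings. Theorem~\ref{Th:main} is proved in Section~\ref{Sec:construction}.

The group $G$ is built one level at a time. A level is a wreath product $\Gamma\wr\bZ$ whose lamp generators act at distance $j$ from each other. We cannot compute how well a level couples to $H$, so we let $H$ determine the parameter. For a large expander $\Gamma$, we take the last value of $j$ for which the level has no coupling with $\psi$-moment below a given bound. We then enlarge $G$ so that it is squeezed between two levels. It contains the level with parameter $j$ as a subgroup, which gives the obstruction. It can also be encoded, with room to spare, in a level with a larger parameter, and by maximality that level does couple well to $H$. The main step, Proposition~\ref{Prop:glue}, uses this unknown coupling at large scales and keeps the previous coupling at small scales. The resulting increase of the $\varphi$-moment is arbitrarily small.

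\section{Background on diagonal products}\label{Sec:diag}

\subsection{Definition of diagonal products}

We use the construction of \cite{BZ}. Let $A=\bZ/2\bZ$ and $B=\bZ/3\bZ$. A finite group $\Gamma$ is \textbf{admissible} if it is generated by given copies of $A$ and $B$ and there is a homomorphism $\Gamma\to A\times B$ which is the identity on both.

\begin{Ex}\label{Ex:expanders}
The groups $\mathrm{SL}_2(\bZ/6n\bZ)/\{\pm1\}$, for $n\ge1$, are quotients of $\mathrm{PSL}_2(\bZ)=A*B$. They are admissible, because $\mathrm{SL}_2(\bZ/2\bZ)$ maps onto $A$ and $\mathrm{PSL}_2(\bZ/3\bZ)$ maps onto $B$. By Selberg's theorem they form a family $\mathcal X$ of expanders \cite[Chapter 4]{Lub}. Thus there is $C_0$ such that, for every $\Gamma\in\mathcal X$ and every map $\xi$ from $\Gamma$ to a Hilbert space,
\begin{equation}\label{eq:poincare}
\avg_{x,y\in\Gamma}\|\xi(x)-\xi(y)\|^2\le C_0\avg_{x\in\Gamma,\ s\in A\cup B}\|\xi(x)-\xi(xs)\|^2 ,
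\end{equation}
where $\avg$ denotes the uniform average.
\end{Ex}

An element of $\Gamma\wr\bZ$ is written $\lambda t^i$. Here $\lambda\colon\bZ\to\Gamma$ is a finitely supported \textbf{lamp configuration} and $i$ is the \textbf{cursor}. We write $\gamma\delta_i$ for the configuration equal to $\gamma$ at the site $i$ and trivial elsewhere, so that $t(\gamma\delta_i)t^{-1}=\gamma\delta_{i+1}$.

For $\Gamma$ admissible and $j\ge1$, let $W(\Gamma,j)$ be the group $\Gamma\wr\bZ$ \textbf{marked} by the generators $t^{\pm1}$, $A\delta_0$ and $B\delta_j$. The marked group $W(A\times B,j)$ does not depend on $j$, up to isomorphism. We denote this lamplighter group by $L$. By admissibility, $L$ is a marked quotient of every $W(\Gamma,j)$.

\begin{Def}
Let $(\Gamma_m,k_m)_{m\ge0}$ be a finite or infinite sequence of admissible groups and increasing integers, with $\Gamma_0=A\times B$ and $k_0=1$. The associated \textbf{diagonal product} $\Delta$ is the subgroup of $\prod_mW(\Gamma_m,k_m)$ generated by the diagonal copies of $t$, $A$ and $B$. We keep the same letters for these copies and put $S=\{t,t^{-1}\}\cup A\cup B$. The factor $W(\Gamma_m,k_m)$ is the \textbf{level} $m$. We denote by $\Delta^{(m)}$ the projection of $\Delta$ to the levels $0,\dots,m$.
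\end{Def}

In particular $\Delta^{(0)}=L$. An element of $\Delta$ has the same cursor on all levels.

\subsection{Tiles}

For an interval $I\subset\bZ$, let $K_I$ be the subgroup of $\Delta$ generated by the $t^iAt^{-i}$ and $t^iBt^{-i}$ with $i\in I$. The \textbf{tiles} of $\Delta$ are the sets
\[
T_n=\{\kappa t^i:\ \kappa\in K_{[0,n)},\ 0\le i<n\},\qquad n\geq 1.
\]
These are the F\o lner sets used in \cite{Esc24,Esc22}.

\begin{Lmm}\label{Lmm:tiles}
\begin{enumerate}
\item Let $x\in T_n$ and $s\in S$. Then $xs\notin T_n$ if and only if the cursor of $xs$ is $-1$ or $n$.
\item If $n\le k_{m+1}$, the projection $\Delta\to\Delta^{(m)}$ restricts to a bijection between their tiles $T_n$.
\item If $n$ divides $n'$, then $T_{n'}$ is a disjoint union of left translates $\tau=x_\tau T_n$, where the cursor of each $x_\tau$ is a multiple of $n$. We call them \textbf{subtiles}.
\end{enumerate}
\end{Lmm}

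\begin{proof}
(1) For $s\in A\cup B$ we have $\kappa t^is=\kappa(t^ist^{-i})t^i$, while $t^{\pm1}$ only moves the cursor.

(2) Consider the $2n$ subgroups $t^iAt^{-i}$ and $t^iBt^{-i}$ with $0\le i<n$. On level $0$ they generate their direct product. The same is true on a level $l$ with $k_l\ge n$, where they occupy $2n$ different sites. So an element of $K_{[0,n)}$ which is trivial on level $0$ is trivial on every level $l>m$.

(3) For $0\le q<n'/n$, split $K_{[0,n')}$ into left cosets $\kappa K_{[qn,(q+1)n)}$. The corresponding sets $\kappa t^{qn}T_n$ partition $T_{n'}$.
\end{proof}

By (2) the tiles are finite. By (1), exactly $2|T_n|/n$ pairs $(x,s)\in T_n\times S$ satisfy $xs\notin T_n$. Hence $\Delta$ is amenable. We also note that
\begin{equation}\label{eq:length}
\text{the image of $T_n$ in $L$, or in a level $l$ with $k_l\ge n$, lies in the ball of radius $4n$.}
\end{equation}
Indeed the $2n$ subgroups above commute there, so one sweep of the cursor sets all the lamps.

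\subsection{Isolating a level}

Each level is a quotient of $\Delta$, but couplings pass to subgroups. An arithmetic condition on $(k_m)$ provides the subgroups we need.

\begin{Lmm}\label{Lmm:isolate}
Assume that $k_{m+1}=2k_m(2j_m+1)$ for all $m$, with integers $j_m\ge1$. Then the subgroup of $\Delta$ generated by
\[
t^{4k_m},\qquad A,\qquad t^{-2k_m}Bt^{2k_m}
\]
is isomorphic, as a marked group, to $W(\Gamma_{m+1},j_m)$.
\end{Lmm}

\begin{proof}
Let $N=4k_m$. On level $l$ these generators are the shift by $N$, the group $A$ at the site $0$, and the group $B$ at the site $k_l-2k_m$. For $l=m+1$ this site is $Nj_m$. So the projection of the subgroup to this level is isomorphic to $W(\Gamma_{m+1},j_m)$.

For $l\ne m+1$ the site $k_l-2k_m$ is not in $N\bZ$, since $1\le k_l\le k_m$ if $l\le m$, and $N$ divides $k_l$ if $l\ge m+2$. The lamps of $A$ and of $B$ then never meet, and the projection to level $l$ is the marked group $L$. As $L$ is a marked quotient of $W(\Gamma_{m+1},j_m)$, the projection to level $m+1$ is injective on the subgroup.
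\end{proof}

\section{Preliminaries on measure couplings}\label{Sec:couplings}

From now on $H$ is an infinite finitely generated group. If $\varphi$ is a gauge, then $d_\varphi=\varphi\circ d$ is a left-invariant distance on $H$.

\subsection{Invariant random maps}

We describe couplings by means of Monod's randomorphisms \cite{Mon}. A group $G$ acts on the space of maps $f\colon G\to H$ with $f(e)=e$ by
\[
(g\cdot f)(x)=f(g^{-1})^{-1}f(g^{-1}x).
\]
An \textbf{invariant random map} is a random element $f$ of this space whose law is $G$-invariant. It is \textbf{$M$-to-one} if almost surely all its fibres have at most $M$ elements. Given a finite symmetric generating set $S$ of $G$, its \textbf{$\varphi$-moment} is
\[
c_\varphi(f)=\max_{s\in S}\bE\,\varphi(|f(s)|).
\]
By invariance, $d(f(x),f(y))$ has the same law as $|f(x^{-1}y)|$. Hence
\begin{equation}\label{eq:linear}
\bE\,\varphi(|f(g)|)\le c_\varphi(f)\,|g|.
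\end{equation}
The restriction of an invariant random map to a subgroup is an invariant random map.

\begin{Lmm}\label{Lmm:dictionary}
An at most $M$-to-one $\varphi$-integrable coupling from $G$ to $H$ yields an $M$-to-one invariant random map of finite $\varphi$-moment. An injective invariant random map of finite $\varphi$-moment yields an at most $1$-to-one $\varphi$-integrable coupling.
\end{Lmm}

\begin{proof}
Given a coupling, choose $x\in X_H$ according to the normalised measure and put $f_x(g)=\alpha(g^{-1},x)^{-1}$. By the cocycle identity, $x\mapsto f_x$ is equivariant for the induced measure-preserving action of $G$ on $X_H$. This proves the first assertion.

Conversely, let $\nu$ be the law of an injective invariant random map. Let $\Omega$ be the space of all injections $G\to H$, and let $X_H$ consist of those sending $e$ to $e$. Identify $\Omega$ with $H\times X_H$, and give it the product of the counting measure and $\nu$. The actions $g*f=f(g^{-1}\,\cdot)$ and $h*f=hf$ commute, are free and preserve the measure. Fix an enumeration of $H$. The injections $f$ for which $f(e)$ is the first element of $f(G)$ form a fundamental domain for $G$. The cocycle is $\alpha(g,f)=f(g^{-1})^{-1}$. It is injective in $g$, and $\varphi$-integrable by \eqref{eq:linear}.
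\end{proof}

We will need to improve \eqref{eq:linear} for long elements. We say that $f$ has \textbf{$\varphi$-drift at most $\omega$} if $\bE\,\varphi(|f(g)|)\le\omega(r)$ whenever $|g|\le r$.

\begin{Lmm}\label{Lmm:drift}
\begin{enumerate}
\item If $\varphi(x)=o(x)$ and $c_\varphi(f)<\infty$, then $f$ has $\varphi$-drift at most $\omega$ for some function $\omega(r)=o(r)$.
\item Let $\psi$ be a gauge with $\varphi=o(\psi)$, and let $M\ge1$. There is a function $\omega(r)=o(r)$, depending only on $\varphi$, $\psi$ and $M$, such that every invariant random map with $c_\psi(f)\le M$, on any group, has $\varphi$-drift at most $\omega$.
\end{enumerate}
\end{Lmm}

\begin{proof}
(1) Let $|g|\le r$ and $K>0$. Along a geodesic from $e$ to $g$, separate the steps on which $f$ moves by at most $K$ from the others. Subadditivity gives
\[
\bE\,\varphi(|f(g)|)\le\varphi(Kr)+r\max_{s\in S}\bE\big[\varphi(|f(s)|)\mathbf 1_{|f(s)|>K}\big].
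\]
Divide by $r$, let $r\to\infty$, and then let $K\to\infty$.

(2) For each $\varepsilon>0$ choose $C_\varepsilon$ with $\varphi\le\varepsilon\psi+C_\varepsilon$. By \eqref{eq:linear} applied to $\psi$, the function $\omega(r)=\inf_\varepsilon(\varepsilon Mr+C_\varepsilon)$ is suitable.
\end{proof}

\subsection{The obstruction given by expanders}

Assume here that $\beta$ is a coarse embedding of $H$ in a Hilbert space, rescaled so as to be $1$-Lipschitz. For $R>0$ the number
\[
N(R)=\sup_{h\in H}\big|\{h'\in H:\ \|\beta(h)-\beta(h')\|<R\}\big|
\]
is finite. The next lemma adapts to random maps Gromov's argument that expanders do not coarsely embed in a Hilbert space (see \cite{NY}).

\begin{Lmm}\label{Lmm:expander}
Let $\Gamma$ be a finite group generated by $A\cup B$ and satisfying \eqref{eq:poincare}. Let $f\colon\Gamma\to H$ be an $M$-to-one invariant random map, and let $\psi$ be a gauge. If $|\Gamma|\ge2MN(R)$, then $\psi(R)\le4C_0\,c_\psi(f)$.
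\end{Lmm}

\begin{proof}
The Gaussian kernel on a Hilbert space is positive definite. So there are unit vectors $(\xi_h)_{h\in H}$ with $\langle\xi_h,\xi_{h'}\rangle=\exp(-\|\beta(h)-\beta(h')\|^2/R^2)$. Since $\psi$ is a gauge,
\[
\|\xi_h-\xi_{h'}\|^2\le2\min\big(1,d(h,h')/R\big)\le2\,\psi(d(h,h'))/\psi(R).
\]
For at least half of the pairs $(x,y)\in\Gamma^2$ we have $\|\beta(f(x))-\beta(f(y))\|\ge R$, and then $\|\xi_{f(x)}-\xi_{f(y)}\|^2\ge1$. Apply \eqref{eq:poincare} to $x\mapsto\xi_{f(x)}$ and take expectations. This gives $1/2\le2C_0c_\psi(f)/\psi(R)$.
\end{proof}

The proof works for any finite groups $A$ and $B$.

\begin{proof}[Proof of Proposition~\ref{Prop:gap}]
Let $H=(\bZ/2\bZ)\wr\big((\bZ/2\bZ)\wr\bZ\big)$. Its profile is $\log\circ\log$ \cite{Ers}. A wreath product of groups with positive Hilbert compression exponent has positive Hilbert compression exponent \cite{Li}. So we can choose $\beta$ and $C$ with $\log N(R)\le CR^C$ for $R\geq 1$.

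Let $G$ be the diagonal product of \cite{BZ} with profile $\log\circ\log$, as described in \cite[Section 2]{Esc22}. For some integer $\kappa\geq3$ it has $k_m=\kappa^m$, and its groups $\Gamma_m$ are admissible expanders, for suitable $A$ and $B$, with $\log|\Gamma_m|$ comparable to $\kappa^{k_m}$. The subgroup generated by $A$ and $t^{-k_m}Bt^{k_m}$ projects onto $\Gamma_m$ on level $m$ and onto $A\times B$ on the other levels. It is therefore isomorphic to $\Gamma_m$, and its generators have length at most $2k_m+1$.

Given a $\psi$-integrable coupling of bounded multiplicity, restrict the associated random map to these subgroups. Lemma~\ref{Lmm:expander} gives $c>0$ such that $\psi(c\kappa^{k_m/C})=O(k_m)$. As $k_{m+1}/k_m$ is bounded, $\psi=O(\log)$.
\end{proof}

\subsection{Building couplings from tiles}

Fix a gauge $\varphi$ and a diagonal product $\Delta$. The \textbf{energy} of a map $P\colon T_n\to H$ is
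\[
\cE(P)=\frac1{|T_n|}\sum_{x\in T_n}\sum_{s\in S}\cE(P;x,s),\qquad
\cE(P;x,s)=\begin{cases}d_\varphi(P(x),P(xs))&\text{if }xs\in T_n,\\ 2\varphi(|P(x)|)&\text{otherwise.}\end{cases}
\]
The boundary terms pay in advance for the edges that will join the tile to its neighbours. Let $e_n(\Delta)$ be the infimum of $\cE(P)$ over all \emph{injections} $P\colon T_n\to H$. By Lemma~\ref{Lmm:tiles},
\begin{equation}\label{eq:stable}
e_n(\Delta)=e_n(\Delta^{(m)})\qquad\text{if }n\le k_{m+1}.
\end{equation}

The following is a special case of the criterion by sofic approximations used in \cite{Esc22}.

\begin{Lmm}\label{Lmm:limit}
If $\liminf_ne_n(\Delta)<\infty$, there is an injective invariant random map $\Delta\to H$ of finite $\varphi$-moment.
\end{Lmm}

\begin{proof}
Take injections $P_n\colon T_n\to H$ with $\cE(P_n)\le E$, for infinitely many $n$. For $x$ uniform in $T_n$, put $f_x(g)=P_n(x)^{-1}P_n(xg)$ if $xg\in T_n$, and $f_x(g)=e$ otherwise.

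With probability at least $1-2r/n$, the ball of radius $r$ around $x$ lies in $T_n$. On this event $f_x$ is injective on the ball of radius $r$, and for $|g|\le r$ the integral of $\varphi(|f_x(g)|)$ over this event is at most $|g|E$. Since $\varphi$ is unbounded, the laws of $f_x$ are tight. Any limit is injective and has $\varphi$-moment at most $E$.

Finally, fix $g\in\Delta$. With probability tending to $1$, the maps $g\cdot f_x$ and $f_{xg^{-1}}$ agree on any given ball. The total variation distance between the laws of $x$ and $xg^{-1}$ tends to $0$. Hence any limit is invariant.
\end{proof}

We will build injections of large tiles from translates of an injection of a smaller one.

\begin{Lmm}\label{Lmm:assemble}
Let $n$ divide $n'$, and let $P\colon T_n\to H$ be injective. For each subtile $\tau=x_\tau T_n$ of $T_{n'}$ let $h_\tau,o_\tau\in H$, and assume that the sets $h_\tau P(T_n)$ are pairwise disjoint. Let $Q\colon T_{n'}\to H$ be the map equal to $o_\tau$ on each $\tau$. Then
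\[
e_{n'}(\Delta)\le\cE(P)+\cE(Q)+\frac4n\avg_\tau d_\varphi(h_\tau,o_\tau).
\]
\end{Lmm}

\begin{proof}
Define an injection $P'$ of $T_{n'}$ by $P'(x_\tau y)=h_\tau P(y)$ for $y\in T_n$. Let $x=x_\tau y$ and $s\in S$. If $xs\in\tau$, then $\cE(P';x,s)=\cE(P;y,s)$. Otherwise call $(x,s)$ an \emph{exit}, and put
\[
\eta(x)=d_\varphi(P'(x),o_\tau)\le\varphi(|P(y)|)+d_\varphi(h_\tau,o_\tau).
\]
If $xs\notin T_{n'}$, then $\cE(P';x,s)\le\cE(Q;x,s)+2\eta(x)$. If $xs\in T_{n'}$, then $(xs,s^{-1})$ is also an exit, and $\cE(P';x,s)\le\cE(Q;x,s)+\eta(x)+\eta(xs)$. Summing over all exits, we get
\[
\sum\cE(P';x,s)\le\sum\big(\cE(Q;x,s)+2\eta(x)\big)\le\sum\big(\cE(Q;x,s)+\cE(P;y,s)+2d_\varphi(h_\tau,o_\tau)\big).
\]
Each subtile has $2|T_n|/n$ exits, and the lemma follows.
\end{proof}

To make the translates disjoint we will use a theorem of Haxell.

\begin{Th}[\cite{Hax}]\label{Th:Haxell}
Let $\delta\geq1$ be an integer. If the vertices of a finite graph of maximal degree at most $\delta$ are partitioned into classes of size at least $2\delta$, then there is an independent set containing one vertex of each class.
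\end{Th}

\section{Construction of the coupling}\label{Sec:construction}

In this section $\varphi$ is a gauge satisfying \eqref{eq:D}. Since $H$ has at most exponential growth, $r_H(2^{2^i})\ge c2^i$ for some $c>0$. So \eqref{eq:D} implies that $\varphi(x)=o(x)$.

\subsection{The lamplighter group}

The starting point is the F\o lner tiling argument of \cite{DKLMT,Esc22}, in which a greedy choice replaces the tiling of the target.

\begin{Prop}\label{Prop:base}
There is an injective invariant random map $f_0\colon L\to H$ of finite $\varphi$-moment. Moreover $\sup_ne_n(L)<\infty$.
\end{Prop}

\begin{proof}
In $L$ we have $|T_n|=n6^n\le12^n$. Let $P\colon T_n\to H$ be injective. We choose the elements $h_\tau$, for the subtiles of $T_{2n}$, one after the other so that the sets $h_\tau P(T_n)$ are disjoint. Each earlier choice excludes at most $|T_n|^2$ values. So fewer than $|T_{2n}||T_n|\le2^{16n}$ values are excluded, and we can take $|h_\tau|\le r_H(2^{16n})$. Lemma~\ref{Lmm:assemble} with $o_\tau=e$ gives
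\[
e_{2n}(L)\le e_n(L)+\frac4n\,\varphi\big(r_H(2^{16n})\big).
\]
By \eqref{eq:D} the sequence $(e_{2^i}(L))_i$ is bounded, and Lemma~\ref{Lmm:limit} provides $f_0$. By \eqref{eq:length} and \eqref{eq:linear}, the restriction of $f_0$ to any tile has expected energy at most $(|S|+16)\,c_\varphi(f_0)$.
\end{proof}

\subsection{Adding a level}

Let $\Delta$ be a diagonal product with levels $0,\dots,m+1$, and write $k=k_{m+1}$. We shall encode $\Delta$ in a single wreath product $\Lambda\wr\bZ$. One level is kept as it is. The remaining information is a lamp configuration with values in a finite group $F$, which we write in binary. There are two ways of doing so:
\begin{enumerate}[label=(\Roman*)]
\item $\Lambda=\Gamma_{m+1}$ and $F=\Gamma_0\times\dots\times\Gamma_m$;
\item $\Lambda=\Gamma_0$ and $F=\Gamma_0\times\dots\times\Gamma_{m+1}$.
\end{enumerate}
In both cases $W(\Lambda,k)$ is a marked quotient of $\Delta$. An element $x\in\Delta$ is determined by its image in $W(\Lambda,k)$ and by its lamp configuration $\lambda_x\colon\bZ\to F$ on the levels that make up $F$.

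\begin{Prop}\label{Prop:glue}
Let $(\Lambda,F)$ be as in {\rm(I)} or {\rm(II)}. Let $M$ and $u$ be positive integers with $2^u\ge16M|F|^4$, and put $D=2u+1$. Assume that there is an $M$-to-one invariant random map $f\colon W(\Lambda,Dk)\to H$ with $\varphi$-drift at most $\omega$, where $\omega(r)=o(r)$. Then
\[
\limsup_{q\to\infty}e_{qk}(\Delta)\le e_k(\Delta^{(m)})+\frac{10}{k}\,\omega(40Dk).
\]
\end{Prop}

Neither the condition on $u$ nor the numerical constants involve $\Lambda$. This is what will allow $\Gamma_{m+1}$ to be arbitrarily large in case (I).

\begin{proof}
Write $W=W(\Lambda,Dk)$. Let $n$ be a multiple of $k$, and split $T_n$ into subtiles $\tau=x_\tau T_k$. Let $P\colon T_k\to H$ be an injection.

\smallskip\noindent\textbf{Step 1: the encoding.}
The subgroup of $W$ generated by $t^D$, $A\delta_0$ and $B\delta_{Dk}$ is isomorphic to $W(\Lambda,k)$ as a marked group. We thus obtain a homomorphism $\pi\colon\Delta\to W$. It multiplies cursors by $D$, and the lamps of $\pi(x)$ are supported in $D\bZ$. The $2u$ sites between two consecutive multiples of $D$ remain free. We use half of them to store $\lambda_x$, and the other half to store a free parameter.

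Fix an injection $F\to A^u$ sending the identity to the identity, and let $Z=(A^u)^k$. Let $x\in\Delta$ have cursor $i_0$, and let $z=(z_0,\dots,z_{k-1})\in Z$. Define a configuration $\sigma(x,z)$, with values in $A\le\Lambda$, as follows:
\begin{itemize}
\item for $i\in\bZ$, the sites $Di+1,\dots,Di+u$ carry the code of $\lambda_x(i)$;
\item for $0\le l<k$, the sites $D(i_0+l)+u+1,\dots,D(i_0+l)+2u$ carry $z_l$;
\item all other sites are trivial.
\end{itemize}
Put $\iota(x,z)=\sigma(x,z)\pi(x)$. From $\iota(x,z)$ one reads $\pi(x)$, $\lambda_x$ and $z$. So $\iota\colon\Delta\times Z\to W$ is injective.

By Lemma~\ref{Lmm:tiles}(2), an element $y\in T_k$ is determined by its cursor and by $\lambda_y$, which is supported in $[0,2k)$. Hence $|T_k|\le k|F|^{2k}\le(2|F|^2)^k$, and
\begin{equation}\label{eq:room}
|Z|=2^{uk}\ge4M|T_k|^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2: distances.}
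We claim that if two subtiles $\tau$ and $\tau'$ are equal or joined by an edge, then
\begin{equation}\label{eq:near}
d\big(\iota(x_\tau,z),\iota(x_{\tau'},z')\big)\le40Dk\qquad\text{for all }z,z'\in Z.
\end{equation}
Let $g=x_\tau^{-1}x_{\tau'}$. Either $g=e$, or $g=yt^{\pm1}y'^{-1}$ with $y,y'\in T_k$ and $g$ has cursor $\pm k$. By \eqref{eq:length}, $|\pi(g)|\le9Dk$. Moreover $\lambda_g$ is supported in $[-k,3k)$.

Put $w=\iota(x_\tau,z)$ and $\gamma=\sigma(x_{\tau'},z')\sigma(x_\tau,z)^{-1}$, so that
\[
\iota(x_{\tau'},z')=w\,(w^{-1}\gamma w)\,\pi(g).
\]
The configuration $\gamma$ has values in $A$. It is supported outside $D\bZ$ and within distance $4Dk$ of the cursor of $w$. Outside $D\bZ$ the lamps of $w$ also lie in the abelian group $A$, so they commute with $\gamma$. Therefore $w^{-1}\gamma w$ is an $A$-valued configuration supported in $[-4Dk,4Dk]$. It can be written with $16Dk$ moves of the cursor and at most $8Dk+1$ letters of $A$. This proves \eqref{eq:near}.

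The cursor and the support of $\iota(x_\tau,z)$ lie in $[0,2Dn]$, and $\Lambda$ is finite. So there is a constant $C$, which may depend on $\Lambda$, $D$ and $k$ but not on $n$, such that
\begin{equation}\label{eq:far}
|\iota(x_\tau,z)|\le Cn .
\end{equation}

\smallskip\noindent\textbf{Step 3: choice of a realisation of $f$.}
Put $h(\tau,z)=f(\iota(x_\tau,z))$. Fix $z^0\in Z$, let $o_\tau=h(\tau,z^0)$, and let $Q\colon T_n\to H$ be equal to $o_\tau$ on each $\tau$. Let also
\[
a_\tau=\avg_{z\in Z}d_\varphi\big(h(\tau,z),o_\tau\big).
\]
By \eqref{eq:near}, $\bE\,a_\tau\le\omega(40Dk)$. At most $2|T_n|/k$ pairs $(x,s)$ join two different subtiles, and $2|T_n|/n$ pairs leave $T_n$. So \eqref{eq:near} and \eqref{eq:far} give
\[
\bE\,\cE(Q)\le\frac2k\,\omega(40Dk)+\frac4n\,\omega(Cn).
\]
We can therefore fix an $M$-to-one realisation of $f$ such that
\begin{equation}\label{eq:realisation}
\cE(Q)+\frac8k\avg_\tau a_\tau\le\frac{10}k\,\omega(40Dk)+\frac4n\,\omega(Cn).
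\end{equation}

\smallskip\noindent\textbf{Step 4: disjoint translates.}
Let $Z_\tau$ be the set of $z\in Z$ such that $d_\varphi(h(\tau,z),o_\tau)\le2a_\tau$. By Markov's inequality and \eqref{eq:room}, $|Z_\tau|\ge2M|T_k|^2$.

Consider the graph whose vertices are the pairs $(\tau,z)$ with $z\in Z_\tau$. Join $(\tau,z)$ to $(\tau',z')$ when $\tau\ne\tau'$ and $h(\tau,z)P(T_k)$ meets $h(\tau',z')P(T_k)$. In that case
\[
h(\tau',z')\in h(\tau,z)P(T_k)P(T_k)^{-1}.
\]
The map $h$ is $M$-to-one because $\iota$ is injective, so all degrees are at most $M|T_k|^2$. By Theorem~\ref{Th:Haxell} there are $z_\tau\in Z_\tau$ such that, with $h_\tau=h(\tau,z_\tau)$, the sets $h_\tau P(T_k)$ are pairwise disjoint. Lemma~\ref{Lmm:assemble} and \eqref{eq:realisation} now give
\[
e_n(\Delta)\le\cE(P)+\frac{10}k\,\omega(40Dk)+\frac4n\,\omega(Cn).
\]
Take the infimum over $P$, use \eqref{eq:stable}, and let $n\to\infty$.
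\end{proof}

\subsection{Quantification}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Choose a sequence $(i_m)_{m\ge0}$ in which every positive integer occurs infinitely often. Let $E=1+\sup_ne_n(L)$, which is finite by Proposition~\ref{Prop:base}. Once $k_m$ is defined, put
\[
M_m=(m+1)(4k_m+1).
\]
Call $W(\Gamma,j)$ \textbf{$m$-good} if it has an $M_m$-to-one invariant random map to $H$ whose $\psi_{i_m}$-moment is at most $M_m$. We construct a sequence $(\Gamma_m,k_m)$ such that, for all $m\ge0$:
\begin{itemize}
\item[$(\mathrm a_m)$] $e_n(\Delta^{(m)})\le E-2^{-m}$ for all sufficiently large multiples $n$ of $k_m$;
\item[$(\mathrm b_m)$] $k_{m+1}=2k_m(2j_m+1)$ with $j_m\geq1$, and $W(\Gamma_{m+1},j_m)$ is not $m$-good;
\item[$(\mathrm c_m)$] $e_{k_{m+1}}(\Delta^{(m)})\le E$.
\end{itemize}
Property $(\mathrm a_0)$ holds by the choice of $E$.

\smallskip\noindent\textbf{Induction.}
Assume that the levels $0,\dots,m$ are defined and that $(\mathrm a_m)$ holds. For $\Gamma$ in the family $\mathcal X$ of Example~\ref{Ex:expanders}, let $J(\Gamma)$ be the set of $j\ge1$ such that $W(\Gamma,j)$ is not $m$-good.

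Every $j$ belongs to some $J(\Gamma)$. Indeed, suppose that $W(\Gamma,j)$ is $m$-good. The generators $A\delta_0$ and $B\delta_0$ of the subgroup $\Gamma\delta_0$ have length at most $2j+1$. By restriction, $\Gamma$ has an $M_m$-to-one invariant random map of $\psi_{i_m}$-moment at most $(2j+1)M_m$. As $\psi_{i_m}$ is unbounded, Lemma~\ref{Lmm:expander} shows that this is impossible when $|\Gamma|$ is large enough.

We will take $\Gamma_{m+1}=\Gamma$ and $k_{m+1}=k=2k_m(2j+1)$ for some $\Gamma\in\mathcal X$ and some $j\in J(\Gamma)$. This ensures $(\mathrm b_m)$. We distinguish two cases.

\smallskip\noindent\textbf{First case: all the sets $J(\Gamma)$ are finite.}
Consider the pairs $(\Gamma,j)$ with $J(\Gamma)\neq\emptyset$ and $j=\max J(\Gamma)$. By the above, $j$ takes arbitrarily large values. We use option (I) with $M=M_m$. The group $F$ does not depend on the pair, so we can fix $u$ and $D$ once and for all. Since $Dk>j$, the group $W(\Gamma,Dk)$ is $m$-good. So Proposition~\ref{Prop:glue} applies with the function $\omega$ of Lemma~\ref{Lmm:drift}(2), which does not depend on the pair either.

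\smallskip\noindent\textbf{Second case: some $J(\Gamma)$ is infinite.}
Fix such a $\Gamma$, and consider the pairs $(\Gamma,j)$ with $j\in J(\Gamma)$. We use option (II) with $M=1$. Again $F$, $u$ and $D$ do not depend on the pair. Here $W(\Lambda,Dk)$ is the marked group $L$. So Proposition~\ref{Prop:glue} applies to the map $f_0$ of Proposition~\ref{Prop:base}, with the function $\omega$ of Lemma~\ref{Lmm:drift}(1).

\smallskip
In both cases $D$ and $\omega(r)=o(r)$ are fixed, while $k$ is a multiple of $k_m$ which can be taken arbitrarily large. By $(\mathrm a_m)$ we can choose the pair so that
\[
e_k(\Delta^{(m)})\le E-2^{-m}\qquad\text{and}\qquad\frac{10}k\,\omega(40Dk)<2^{-m-1}.
\]
Then $(\mathrm c_m)$ holds, and Proposition~\ref{Prop:glue} gives $(\mathrm a_{m+1})$. This completes the induction. Let $G=\Delta$ be the diagonal product of the whole sequence. It is finitely generated and amenable.

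\smallskip\noindent\textbf{Integrability.}
By \eqref{eq:stable} and $(\mathrm c_m)$, we have $e_{k_{m+1}}(G)\le E$ for all $m$. Lemmas~\ref{Lmm:limit} and~\ref{Lmm:dictionary} give an at most $1$-to-one $\varphi$-integrable coupling from $G$ to $H$.

\smallskip\noindent\textbf{Optimality.}
Suppose that there is an at most $M$-to-one $\psi_i$-integrable coupling from $G$ to $H$, and let $f$ be the associated invariant random map. Choose $m\ge\max(M,c_{\psi_i}(f))$ with $i_m=i$. By Lemma~\ref{Lmm:isolate}, $G$ contains a copy of $W(\Gamma_{m+1},j_m)$ whose generators have length at most $4k_m+1$. The restriction of $f$ to this subgroup is $M$-to-one. By \eqref{eq:linear}, its $\psi_i$-moment is at most $(4k_m+1)\,c_{\psi_i}(f)\le M_m$. Thus $W(\Gamma_{m+1},j_m)$ is $m$-good, which contradicts $(\mathrm b_m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:main}]
Since $H$ has exponential growth, $r_H(2^{2^i})=O(2^i)$.

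(1) The function $\theta(x)=x/\log^2(e^2+x)$ is a gauge, hence so is $\varphi=\theta\circ\rho$. As $\rho(x)=O(x)$, we have $\varphi(x)=O(x/\log^2x)$, and \eqref{eq:D} holds. Moreover $\rho^{1-\varepsilon}=O(\varphi)$ and $\varphi=o(\rho)$. Apply Theorem~\ref{Th:main} with $\psi_i=\rho$ for all $i$.

(2) For $(0,p)$, apply (1) to $\rho(x)=x^p$. For $(0,p]$, apply Theorem~\ref{Th:main} to $\varphi(x)=x^p$ and $\psi_i(x)=x^{p+(1-p)/i}$.
\end{proof}

\begin{Rq}[On the growth of $H$]\label{Rq:growth}
If the balls of radius $r$ in $H$ have at least $\exp(cr^a)$ elements, then \eqref{eq:D} holds for $x^p$ whenever $p<a$. All these exponents therefore occur.

In the other direction, let $f\colon G\to H$ be an $M$-to-one invariant random map. By \eqref{eq:linear} and Markov's inequality, some realisation sends half of the ball $B_G(r)$ into $\{h:\varphi(|h|)\le2c_\varphi(f)r\}$. This gives the growth obstruction of Bowen and of \cite{DKLMT}:
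\[
\varphi\big(r_H(|B_G(r)|/2M)\big)\le2c_\varphi(f)\,r.
\]
So if some group of exponential growth has a $\varphi$-integrable coupling of bounded multiplicity to $H$, the terms of the series in \eqref{eq:D} are bounded. If $H$ is virtually nilpotent and $\varphi$ is a power, the same inequality forces $G$ to have polynomial growth. By Gromov's theorem \cite{Gro} there are only countably many such groups $G$, so Corollary~\ref{Cor:main} fails for virtually nilpotent $H$.
\end{Rq}

\end{document}
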